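\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\cB{{\mathcal B}}
\def\eps{\varepsilon}

\begin{document}
\title{Interior regularity for fractional systems via the heat semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior H\"older estimate of L. Caffarelli and
G. D\'avila \cite{CD} for bounded solutions of fractional systems of order $2s$
with quadratic growth in the nonlocal gradient. One explicit convex function and
the Poincar\'e inequality for the heat kernel reduce the estimate to the
differential inequality $E\le CtE'$. No Harnack inequality is used, and solutions
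are not assumed to be smooth. The proof gives every exponent
$\alpha<\min\{1,2s\}$, with constants that stay bounded as $s\to1$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns bounded solutions $u:\R^n\to\R^m$ of
\begin{equation}\label{system}
-Lu=f(x,u,\cB(u))\quad\text{in }\Omega,
\end{equation}
where
\[
Lu(x)=\text{P.V.}\int_{\R^n}(u(x+y)-u(x))K(y)\,dy
\]
is an elliptic operator of order $2s\in(0,2)$ and
\[
\cB(u)(x)=\frac12\int_{\R^n}|u(x+y)-u(x)|^2K(y)\,dy
\]
takes the place of $|\nabla u|^2$. Suppose that $|f|\le a\cB(u)+b$,
$u\cdot f\le a^*\cB(u)+b^*$ and $|u|\le M$ in $\Omega$. The theorem of
L. Caffarelli and G. D\'avila \cite{CD} says that $u$ is locally H\"older
continuous if
\[
aM+a^*<2.
\]

For second order systems this goes back to M. Wiegner \cite{Wiegner} and to
S. Hildebrandt and K. Widman \cite{HW}. The proof in \cite{CD}, the only one we
know for \eqref{system}, follows a later argument of L. Caffarelli \cite{C}. The
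solution is taken to be smooth, and the nonlocal Harnack inequality shows that
the image of a smaller ball lies in a smaller ball with a shifted center. An
auxiliary Dirichlet problem absorbs $b$ and $b^*$. An induction over all scales
then keeps the centers and radii within the structural condition. A. Banerjee,
G. D\'avila and Y. Sire \cite{BDS} carry this scheme to parabolic systems. For
recent results on sphere valued maps, with small energy in place of small range,
see K. Kim, S. Nowak and Y. Sire \cite{KNS}.

We replace the Harnack inequality and the induction by one function on the
target. For $|q|\le M$, with $N$ slightly larger than $M$ and $k$ large, let
\begin{equation}\label{Phi}
\Phi_q(z)=(N^2-|z|^2)\left(\exp\frac{k|z-q|^2}{N^2-|z|^2}-1\right),
\qquad |z|\le M.
\end{equation}
Consider first a smooth solution in $\Omega=\R^n$ with $b=b^*=0$. Clearly
$0\le\Phi_q(z)\le C|z-q|^2$, and the structural condition gives
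$L(\Phi_q(u))\ge\cB(u)$. Let $P_t=e^{tL}$, fix $x$, and take $q=P_tu(x)$. Then,
at $x$,
\[
E(t):=\int_0^tP_\tau\cB(u)\,d\tau\le P_t\Phi_q(u)\le CP_t|u-q|^2
\le 2Ct\,P_t\cB(u)=2Ct\,E'(t),
\]
where the last inequality is Poincar\'e's. Hence $E(t)$ decays like a power of
$t$, and so does $|u-P_tu|\le aE(t)$. This is H\"older continuity. The full proof
is this computation with a cutoff inserted. It uses that the kernel is
translation invariant, as it is in the theorem of \cite{CD}.

Several of the ideas are borrowed. The inequality $E\le CtE'$ is a continuous
form of K. Widman's hole filling \cite{Widman}. Hole filling was adapted to
parabolic systems by M. Struwe \cite{Struwe} and by A. Bensoussan and J. Frehse
\cite{BF}, and H. Xing and G. \v Zitkovi\'c \cite{XZ} run it with heat kernel
weights and an abstract Lyapunov function. The quotient in \eqref{Phi} is modeled
on the one that W. J\"ager and H. Kaul \cite{JK} use for harmonic maps, and
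W. Kendall \cite{Kendall} obtains convex functions from high powers of such
quotients. That the structural condition passes to balls contained in
$\{|z|\le M\}$ is the observation behind \cite{C,CD}. What we add is the function
\eqref{Phi}, which works for nonlocal operators in the whole range $aM+a^*<2$,
and its combination with the semigroup Poincar\'e inequality, which removes all
dyadic tail estimates.

Section \ref{sec:def} contains the definitions and the theorem. Section
\ref{sec:heat} proves three standard facts about $P_t$, and Section
\ref{sec:proof} proves the theorem. Section \ref{sec:examples} gives two examples
that explain the form of the statement.

\section{Definitions and statement of the theorem}\label{sec:def}

Let $\Omega\subset\R^n$ be open and bounded, and let $0<s_0\le s<1$. The kernel
$K$ is measurable and even, and
\begin{equation}\label{kernel}
\frac{(1-s)\lambda}{|y|^{n+2s}}\le K(y)\le\frac{(1-s)\Lambda}{|y|^{n+2s}},
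\qquad 0<\lambda\le\Lambda.
\end{equation}
We write $L_\eps$ and $\cB_\eps$ for the integrals defining $L$ and $\cB$,
restricted to $|y|>\eps$. They make sense for every bounded Borel map $v$, and
$\cB_\eps(v)$ increases to $\cB(v)\in[0,\infty]$ as $\eps\downarrow0$.

The hypotheses are those of \cite{CD}. For $x\in\Omega$ and $p\ge0$:
\begin{itemize}
\item[(H1.1)] $|f(x,u(x),p)|\le ap+b$;
\item[(H1.2)] $u(x)\cdot f(x,u(x),p)\le a^*p+b^*$;
\item[(H2)] $\|u\|_{L^\infty(\Omega)}\le M$.
\end{itemize}

\begin{definition}\label{def:weak}
A map $u\in H^s(\Omega;\R^m)\cap L^\infty(\R^n;\R^m)$ is a weak solution of
\eqref{system} if, for all $\varphi\in C_c^\infty(\Omega;\R^m)$,
\[
\frac12\iint(u(x)-u(y))\cdot(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy
=\int f(x,u,\cB(u))\cdot\varphi\,dx.
\]
\end{definition}

By (H1.1), $f(x,u,\cB(u))\in L^1_{\rm loc}(\Omega)$. So, by mollification, any
bounded $\varphi\in H^s$ with compact support in $\Omega$ may be used as a test
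map.

\begin{definition}\label{def:visc}
A map $u\in C(\Omega;\R^m)\cap L^\infty(\R^n;\R^m)$ is a viscosity solution of
\eqref{system} if the following holds. Let $x\in\Omega$, $\xi\in\R^m$, and let
$\varphi$ be smooth near $x$, with $\varphi(x)=u(x)$ and
$\xi\cdot\varphi>\xi\cdot u$ in a punctured neighborhood of $x$. Let $u_\eps$
equal $\varphi$ in $B_\eps(x)$ and $u$ elsewhere. Then
\[
\limsup_{\eps\to0}\ \xi\cdot\big[Lu_\eps(x)+f(x,u(x),\cB(u_\eps)(x))\big]\ge0.
\]
\end{definition}

For $m=1$ this is the usual condition, required only for small neighborhoods.
For $m>1$, \cite{CD} does not specify what it means for one map to lie above
another. We read it direction by direction; see Section \ref{sec:examples}.
Bounded classical solutions satisfy Definition \ref{def:visc} when $f$ is
continuous in $p$.

\begin{theorem}\label{main}
Let $u$ be a weak or viscosity solution of \eqref{system} satisfying
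{\rm(H1.1)}, {\rm(H1.2)} and {\rm(H2)} with $aM+a^*<2$. Then, for every
$0<\alpha<\min\{1,2s_0\}$ and every open $\Omega'\Subset\Omega$,
\[
\|u\|_{C^\alpha(\Omega')}\le C.
\]
The constant depends only on $n$, $\lambda$, $\Lambda$, $s_0$, $\alpha$, $a$,
$a^*$, $b$, $b^*$, $M$, $\|u\|_{L^\infty(\R^n)}$, $\Omega'$ and $\Omega$. In
particular it is uniform as $s\to1$.
\end{theorem}

This is \cite[Theorem 2.3]{CD} with an explicit exponent. The lower bound on $s$
is left implicit there, although the proof of \cite[Corollary 4.4]{CD} takes
$s\ge1/2$. Section \ref{sec:examples} shows that the exponent has to depend on
such a bound. Ours depends on nothing else.

Below, $C$ denotes constants with the dependence stated in the theorem.

\section{The heat semigroup}\label{sec:heat}

By \eqref{kernel}, $\int\min\{1,|y|^2\}K(y)\,dy\le C$, and the symbol of $-L$,
\[
\mu(\zeta)=\int(1-\cos(\zeta\cdot y))K(y)\,dy,
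\]
lies between $C^{-1}|\zeta|^{2s}$ and $C|\zeta|^{2s}$. We quote two classical
facts \cite[Sections 8 and 30]{Sato}. First, for any even $K\ge0$ that integrates
$\min\{1,|y|^2\}$, the function $e^{-t\mu}$ is the Fourier transform of a
probability measure. Second, $e^{-|\zeta|^{2s}}$ is an average of Gaussians
$e^{-\tau|\zeta|^2}$, $\tau>0$.

In our case $e^{-t\mu}$ decays rapidly, so the measure has a smooth, bounded,
even density $G_t$. Put $P_tv=G_t*v$. If $v$ is bounded with compact support,
then $P_tv$ is smooth for $t>0$ and $\partial_tP_tv=LP_tv$. As $t\to0$ we have
$P_tv\to v$ in $L^2$, and uniformly if $v$ is continuous. Define the variance
\[
V_t(v)(x)=P_t|v|^2(x)-|P_tv(x)|^2=\min_{q}P_t|v-q|^2(x).
\]

The next lemma is well known. Part (i) is the Poincar\'e inequality for
infinitely divisible laws \cite{Chen}, with the usual semigroup proof
\cite{BGL}. For (iii) compare \cite{SSW}.

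\begin{lemma}\label{heat}
Let $v$ be a bounded Borel map with compact support, and let $t>0$. Then
\begin{itemize}
\item[(i)] $V_t(v)\le2t\,P_t\cB(v)$;
\item[(ii)] $V_t(v)\le C_\beta[v]_{C^\beta(\R^n)}^2\,t^{\beta/s}$ for
$0<\beta<s_0$;
\item[(iii)] $\|\nabla G_t\|_{L^1}\le Ct^{-1/(2s)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For smooth bounded $g$ we have $L|g|^2=2g\cdot Lg+2\cB(g)$. Also
$\cB(P_\tau v)\le P_\tau\cB(v)$, by Jensen's inequality. Hence
\[
\frac{d}{d\tau}P_\tau|P_{t-\tau}v|^2=2P_\tau\cB(P_{t-\tau}v)\le2P_t\cB(v).
\]
Integrate over $0<\tau<t$.

(ii) Taking $q=v(x)$ gives $V_t(v)\le[v]_{C^\beta}^2\int|y|^{2\beta}G_t\,dy$.
Since
$|y|^{2\beta}=c_{n,\beta}\int(1-\cos(\zeta\cdot y))|\zeta|^{-n-2\beta}d\zeta$
and $1-e^{-t\mu}\le\min\{1,Ct|\zeta|^{2s}\}$,
\[
\int|y|^{2\beta}G_t\,dy
=c_{n,\beta}\int\frac{1-e^{-t\mu(\zeta)}}{|\zeta|^{n+2\beta}}\,d\zeta
\le C_\beta t^{\beta/s}.
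\]

(iii) Write $K$ as its lower bound in \eqref{kernel} plus a nonnegative kernel.
Then $G_t$ is the convolution of a probability measure with the density $G_t^0$
whose Fourier transform is $e^{-ct|\zeta|^{2s}}$, where $c\ge1/C$. Being an
average of Gaussians, $G_t^0$ is radially decreasing. Therefore
\[
\|\partial_iG_t\|_{L^1}\le\|\partial_1G^0_t\|_{L^1}
=2\int_{\R^{n-1}}G^0_t(0,y')\,dy'
=\frac1\pi\int_\R e^{-ct|\zeta_1|^{2s}}d\zeta_1\le Ct^{-1/(2s)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Setting $u=0$ outside $\Omega$ changes $Lu$ and $\cB(u)$ by functions that are
bounded on compact subsets of $\Omega$. We absorb them into $f$, which only
requires shrinking $\Omega$ and increasing $b$ and $b^*$. So we may assume that
$u$ maps all of $\R^n$ into the ball $D=\{|z|\le M\}$.

Since $aM+a^*<2$, we can fix $l\in(0,1)$, $N>M$ and then a large $k$ with
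\begin{equation}\label{choice}
a^*+a\Big(N+\frac{2M}k\Big)\le2l,\qquad 2k(1-l)\ge3+a.
\end{equation}
For $q\in D$ define $\Phi_q$ by \eqref{Phi}. On $D$ it satisfies
$|\nabla\Phi_q|\le C$ and
\begin{equation}\label{size}
0\le\Phi_q(z)\le C|z-q|^2.
\end{equation}
The main point is that $\Phi_q$ is supported at each point by a paraboloid whose
vertex is well placed.

\begin{lemma}\label{paraboloid}
Let $q\in D$. There are smooth functions $\theta:D\to[2k,C]$ and $\rho:D\to D$
such that, for all $z,z'\in D$, with $\theta=\theta(z)$ and $\rho=\rho(z)$,
\begin{gather}
\Phi_q(z')-\Phi_q(z)\ge\theta\,(z-\rho)\cdot(z'-z)+\frac\theta2|z'-z|^2,
\label{support}\\
|\rho|+|z-\rho|\le N+2M/k.\label{inside}
\end{gather}
\end{lemma}

\begin{proof}
Let $h(z)=N^2-|z|^2$ and $r=|z-q|^2/h(z)$. The convex function
$r'\mapsto e^{kr'}-1$ lies above its tangent line at $r$, which is
$ke^{kr}(r'-\sigma)$ with $\sigma=r-(1-e^{-kr})/k$. Note that $\sigma\ge0$ and
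$0\le r-\sigma\le1/k$. Take $r'=|z'-q|^2/h(z')$ and multiply by $h(z')$:
\[
\Phi_q(z')\ge ke^{kr}\big(|z'-q|^2-\sigma h(z')\big),
\]
with equality at $z'=z$. The right side is $\frac\theta2|z'-\rho|^2$ plus a
constant, where $\theta=2k(1+\sigma)e^{kr}$ and $\rho=q/(1+\sigma)$. This proves
\eqref{support}.

The set $\{z'\in\R^m:|z'-q|^2\le rh(z')\}$ is the closed ball with center
$\rho_0=q/(1+r)$ and radius $|z-\rho_0|$. It lies in $\{h\ge0\}$, so
$|\rho_0|+|z-\rho_0|\le N$. Since $|\rho-\rho_0|\le M/k$, we get \eqref{inside}.
\end{proof}

From now on $\chi\in C_c^\infty(\Omega)$ is a cutoff with $0\le\chi\le1$, and
constants may depend on $\chi$. The next lemma is the inequality
$L(\Phi_q(u))\ge\cB(u)$ of the introduction, localized and integrated in time.

\begin{lemma}\label{subsolution}
Let $q\in D$, $\nu\in\R^m$ with $|\nu|\le1$, and
$W=\chi^2(\Phi_q(u)+\nu\cdot u)$. Then, at almost every point of $\R^n$ and for
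all $t>0$,
\begin{equation}\label{duhamel}
\int_0^tP_\tau\cB(\chi u)\,d\tau\le P_tW-W+Ct.
\end{equation}
\end{lemma}

\begin{proof}
Evaluate $\theta$ and $\rho$ at $u(x)$, and put $\psi=\Phi_q(u)+\nu\cdot u$ and
$\xi=\theta(u-\rho)+\nu$. By (H1.1) and (H1.2), $(u-\rho)\cdot f(x,u,p)$ is
bounded above both by $a|u-\rho|p+C$ and by $(a^*+a|\rho|)p+C$. By
\eqref{inside} and \eqref{choice}, the average of these bounds is at most
$lp+C$. Thus
\begin{equation}\label{structure}
\xi\cdot f(x,u,p)\le(\theta l+a)p+C\le(\theta-3)p+C
\qquad(x\in\Omega,\ p\ge0).
\end{equation}

For $x,y\in\R^n$ write $\delta g=g(x+y)-g(x)$, and evaluate all other factors at
$x$. By \eqref{support},
\begin{equation}\label{increment}
\delta\psi\ge\xi\cdot\delta u+\tfrac\theta2|\delta u|^2.
\end{equation}
Moreover, since $|\delta\psi|\le C|\delta u|$ and
$\delta(\chi^2)=2\chi\,\delta\chi+(\delta\chi)^2$,
\begin{align*}
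\delta W&=\chi^2\delta\psi+\psi\,\delta(\chi^2)+\delta\psi\,\delta(\chi^2)\\
&\ge\chi^2\delta\psi+\psi\,\delta(\chi^2)
-\tfrac12\chi^2|\delta u|^2-C|\delta\chi|^2.
\end{align*}
Insert \eqref{increment}, use
$\frac12|\delta(\chi u)|^2\le\chi^2|\delta u|^2+M^2|\delta\chi|^2$, and integrate
against $K$ over $|y|>\eps$. As $|L_\eps(\chi^2)|+\cB(\chi)\le C$, we obtain at
every point of $\R^n$
\begin{equation}\label{pointwise}
L_\eps W\ge\cB_\eps(\chi u)+R_\eps-C,\qquad
R_\eps:=\chi^2\big[\xi\cdot L_\eps u+(\theta-3)\cB_\eps(u)\big].
\end{equation}
For a smooth solution, \eqref{structure} gives $\lim_{\eps\to0}R_\eps\ge-C$.
Hence $LW\ge\cB(\chi u)-C$, which integrates to \eqref{duhamel}. We now make the
same step for each notion of solution.

\smallskip
\emph{Weak solutions.} Since $\xi$ is a Lipschitz function of $u$, the map
$G_\tau(x-\cdot)\chi^2\xi$ is an admissible test map. By the symmetry of $K$,
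dominated convergence and \eqref{structure},
\[
\lim_{\eps\to0}P_\tau R_\eps
=P_\tau\big(\chi^2[(\theta-3)\cB(u)-\xi\cdot f]\big)\ge-C.
\]
Also $P_\tau L_\eps W=L_\eps P_\tau W\to\partial_\tau P_\tau W$. So
\eqref{pointwise} gives $\partial_\tau P_\tau W\ge P_\tau\cB(\chi u)-C$.
Integrate over $(\tau_j,t)$, where $\tau_j\to0$ is chosen so that
$P_{\tau_j}W\to W$ almost everywhere.

\smallskip
\emph{Viscosity solutions.} Suppose that $Z$ is smooth and bounded and that
$W-Z$ has a global maximum at $x$. We claim that
\begin{equation}\label{touch}
LZ(x)\ge\cB(\chi u)(x)-C_1,
\end{equation}
with $C_1$ independent of $Z$ and $x$. Since $L_\eps Z(x)\ge L_\eps W(x)$, it
suffices to show that $\limsup R_\eps(x)\ge-C$. If $\chi(x)\xi(x)=0$, then
$R_\eps(x)\ge0$. Otherwise $\tilde\psi=(Z-Z(x)+W(x))/\chi^2$ is smooth near $x$
and touches $\psi$ from above at $x$. By \eqref{increment}, Definition
\ref{def:visc} applies with $\xi=\xi(x)$ and
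\[
\varphi(y)=u(x)+\big(\tilde\psi(y)-\tilde\psi(x)+|y-x|^2\big)\,\xi/|\xi|^2.
\]
At $x$ we have $Lu_\eps=L_\eps u+o(1)$ and $\cB(u_\eps)=\cB_\eps(u)+o(1)$, so
\eqref{structure} proves the claim.

Now take $g\in C_c^\infty(\R^n)$ with $0\le g\le\cB(\chi u)$, and let
\[
Z=P_tW-\int_0^tP_\tau g\,d\tau+(C_1+1)t,
\qquad\text{so that}\quad\partial_tZ=LZ-g+C_1+1.
\]
On $[0,T]\times\R^n$ the function $W-Z$ is continuous, vanishes at $t=0$, and
has nonpositive upper limit as $|x|\to\infty$. At a positive maximum we would
have $\partial_tZ\le0$, while \eqref{touch} gives $\partial_tZ\ge1$. Hence
$W\le Z$. Finally, $\cB(\chi u)=\sup_\eps\cB_\eps(\chi u)$ is lower
semicontinuous, so it is an increasing limit of such functions $g$. This gives
\eqref{duhamel}.
\end{proof}

Choosing $q$ and $\nu$ yields a Caccioppoli inequality, which is all that we
need from the system.

\begin{corollary}\label{caccioppoli}
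Let $w=\chi^2u$. At almost every point of $\R^n$ and for all $t>0$,
\begin{equation}\label{key}
|P_tw-w|+\int_0^tP_\tau\cB(\chi u)\,d\tau\le C\big(V_t(\chi u)+t\big).
\end{equation}
\end{corollary}

\begin{proof}
The right side of \eqref{duhamel} is continuous in $(q,\nu)$. Using a countable
dense set of pairs, we see that one null set serves for all of them. Fix $x$
outside it and $t>0$. By \eqref{size}, at $x$,
\[
\nu\cdot(w-P_tw)+\int_0^tP_\tau\cB(\chi u)\,d\tau\le CP_t|\chi u-\chi q|^2+Ct.
\]
Take the supremum over $\nu$. Since $|P_t(\chi u)|\le MP_t\chi$, there is
$q\in D$ with $P_t(\chi u-\chi q)(x)=0$. For this $q$, at $x$,
\[
P_t|\chi u-\chi q|^2=V_t(\chi u-\chi q)\le2V_t(\chi u)+2M^2V_t(\chi),
\]
and $V_t(\chi)\le Ct$ by Lemma \ref{heat}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We bound the variance in \eqref{key} first by Lemma \ref{heat}(i), and then by
Lemma \ref{heat}(ii).

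\smallskip
\emph{Step 1: some exponent.} Fix a point $x$ where \eqref{key} holds, and let
\[
E(t)=t+\int_0^tP_\tau\cB(\chi u)(x)\,d\tau.
\]
By \eqref{key}, $E(1)\le C$, so $E$ is absolutely continuous on $[0,1]$. By
\eqref{key} and Lemma \ref{heat}(i), for almost every $t$,
\[
|P_tw(x)-w(x)|+E(t)\le C_0\,tE'(t).
\]
With $\gamma=1/C_0$, the function $t^{-\gamma}E(t)$ is therefore nondecreasing,
and $E(t)\le Ct^\gamma$ for $t\le1$. The average
$A_t=\frac2t\int_{t/2}^tP_\tau w\,d\tau$ then satisfies
\[
|A_t(x)-w(x)|\le2C_0E(t)\le Ct^\gamma.
\]
Also $|\nabla A_t|\le Ct^{-1/(2s)}$, by Lemma \ref{heat}(iii). So, for $x$ and
$y$ outside a null set,
\[
|w(x)-w(y)|\le Ct^\gamma+Ct^{-1/(2s)}|x-y|,\qquad0<t\le1.
\]
Taking $t=|x-y|^s$ when $|x-y|\le1$ gives
$\|\chi^2u\|_{C^{\beta_0}(\R^n)}\le C$, with $\beta_0=\min\{\gamma s_0,1/2\}$.

\smallskip
\emph{Step 2: the exponent doubles.} Suppose that
$\|\chi u\|_{C^\beta(\R^n)}\le C$, where $0<2\beta\le\alpha$. By \eqref{key} and
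Lemma \ref{heat}(ii), $|P_tw-w|\le Ct^{\beta/s}$ for $t\le1$. We conclude by the
classical dyadic argument, as in \cite[Chapter V]{Stein}. Let $t_j=2^{-j}$ and
$r_j=t_j^{1/(2s)}$, and write
\[
w=P_1w+\sum_{j\ge1}P_{t_j}(w-P_{t_j}w).
\]
The $j$th term is bounded by $Cr_j^{2\beta}$ and, by Lemma \ref{heat}(iii), its
gradient is bounded by $Cr_j^{2\beta-1}$. Since $0<2\beta<1$ and
$r_{j+1}\le r_j/\sqrt2$, for $|x-y|\le1$ we get
\[
|w(x)-w(y)|\le C|x-y|
+C\sum_{j\ge1}r_j^{2\beta}\min\Big\{1,\frac{|x-y|}{r_j}\Big\}
\le C|x-y|^{2\beta}.
\]
That is, $\|\chi^2u\|_{C^{2\beta}(\R^n)}\le C$.

\smallskip
To finish, fix $\chi$ equal to $1$ on $\Omega'$ and an integer $J\ge1$ with
$2^{-J}\alpha\le\beta_0$. Step 1 bounds $\chi^2u$ in $C^{2^{-J}\alpha}$. Step 2,
applied in turn to the cutoffs $\chi^2,\chi^4,\dots,\chi^{2^J}$, bounds
$\chi^{2^{J+1}}u$ in $C^\alpha$. This map equals $u$ on $\Omega'$.
\end{proof}

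\section{Two non regular examples}\label{sec:examples}

The first example concerns the exponent. Let $s<1/2$, $2s<\beta<1$, $m=1$ and
$u(x)=\min\{|x|,1\}^\beta$. Then $Lu$ is bounded, and $u$ is a weak solution in
$B_1$ with $f=-Lu(x)$ and $a=a^*=0$. Near the origin $u$ is not $C^\alpha$ for
any $\alpha>\beta$. So the bound $2s$ on the exponent cannot be raised, and no
single exponent serves for all $s\in(0,1)$.

The second example concerns Definition \ref{def:visc}. Let $g:\R\to\R$ be
bounded, continuous, nowhere differentiable and not H\"older continuous on any
interval, and let $u=(g,-g)$. If a smooth map touched both components of $u$ from
above, or both from below, at the same point, then $g$ would be differentiable
there. If touching were understood in this sense, $u$ would vacuously be a
viscosity solution of every system, and the theorem would be false. This is why
we test the scalar functions $\xi\cdot u$.

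\end{document}
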